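\documentclass[reqno,a4paper,12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\I{{\mathcal I}}

\begin{document}

\title[Cheeger's problem for many Gaussians]{A sharp threshold in Cheeger's problem for Gaussian mixtures with many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the Cheeger constant of a mixture of $N$ Gaussians in $\R^n$ whose centers are drawn from an orbit of a compact group. A sharp transition occurs when $\log N$ crosses the mutual information of the associated Gaussian channel. Below it, the Cheeger constant and the spectral gap are exponentially small. Above it, both approach those of the continuous mixture. For $N=e^{Rn}$ centers on the sphere of radius $\sqrt{sn}$ we solve the problem in both phases. If $R>\frac12\log(1+s)$, the Cheeger constant tends to $\sqrt{2/(\pi(1+s))}$, Cheeger sets approach half-spaces, and a dimension-free Gaussian isoperimetric inequality holds. If $R<\frac12\log(1+s)$, the Cheeger constant decays at exactly the rate of Shannon's error exponent for spherical codes.
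\end{abstract}

\maketitle

\section{Introduction and results}

Let $\nu$ be a probability measure on $\R^n$ with a positive continuous density, also denoted by $\nu$. The weighted perimeter of a set $E$ is $P_\nu(E)=\int_{\partial^*E}\nu\,d\mathcal H^{n-1}$, and its Cheeger ratio is $P_\nu(E)/\min\{\nu(E),1-\nu(E)\}$. The infimum of this ratio is the Cheeger constant $h_\nu$, and a set attaining it is a Cheeger set. Using Minkowski content in place of perimeter gives the same constant \cite{ADG}. We write $I_\nu(v)=\inf\{P_\nu(E):\nu(E)=v\}$ for the isoperimetric function. For $p\in\{1,2\}$ put
\[
\lambda_p(\nu)=\inf_f\frac{\int|\nabla f|^p\,d\nu}{\min_{c\in\R}\int|f-c|^p\,d\nu},
\]
where $f$ runs over nonconstant bounded Lipschitz functions. Then $\lambda_1(\nu)=h_\nu$ \cite{BH}, and $\lambda_2(\nu)$ is the spectral gap of the Langevin diffusion of $\nu$.

Let $\gamma$ be the standard Gaussian density and $\gamma_a=\gamma(\cdot-a)$. Mixtures of the $\gamma_a$ are the basic examples of measures that are not log-concave. Their isoperimetry was raised in \cite{CMV} and studied in \cite{Berry}, and their Cheeger constant serves as a measure of disconnectedness in phase retrieval \cite{GR}. Liehr \cite{Liehr} solved Cheeger's problem for two components: the Cheeger sets are half-spaces, and for equal weights and centers at distance $d$ the constant is $\sqrt{2/\pi}\,e^{-d^2/8}$.

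With more components, only estimates have been available. Some rest on the pairwise overlap of the components \cite{MR,CM,Sch}. Others use only the radius $b$ of a ball containing the centers \cite{BGMZ,CCN,MS}, and then necessarily lose a factor exponential in $b^2$. These estimates leave two questions open. When is a mixture of many well-separated Gaussians well connected? And when are straight cuts still optimal?

We answer both for random centers in high dimension. The transition that we find is located at a point familiar from other problems. It is the threshold for reliable decoding \cite{Shannon} and for soft covering, that is, approximation of the continuous mixture in total variation \cite{Wyner,HV}. Related transitions of the density have been studied for associative memories, kernel estimators and diffusion models \cite{LM,BM,BBBM,HKG}. Closeness in total variation does not control a Cheeger constant, which can be ruined by one isolated component or by a thin wall of low density. Our main task is to exclude such obstructions.

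\subsection{Main results}
Call a probability measure $\rho$ \emph{homogeneous of radius $b$} if it is the invariant measure on an orbit of a compact subgroup of $O(n)$, and that orbit lies in $\{|a|=b\}$. Examples are the uniform measures on a sphere, on the vertices of a cube, on the permutations of a vector, and on the rank-one matrices or tensors of a given norm. Let $a_1,\dots,a_N$ be independent with law $\rho$, where $N\ge2$, and set
\[
\mu_N=\frac1N\sum_{i=1}^N\gamma_{a_i},\qquad \mu=\int\gamma_a\,d\rho(a),\qquad
\I=\int D(\gamma_a\|\mu)\,d\rho(a).
\]
Here $D$ is relative entropy. Thus $\I$ is the mutual information between $a\sim\rho$ and $a+Z$, where $Z$ denotes an independent standard Gaussian vector.

\begin{theorem}\label{thm:1}
There are absolute constants $c,C>0$ with the following property. Let $\rho$ be homogeneous of radius $b\ge1$, and let
\begin{equation}\label{eq:Lambda}
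C(b^{3/2}+\log n)\le\Lambda\le b^2 .
\end{equation}
With probability at least $1-Ce^{-c\Lambda^2/b^2}$, for $p=1,2$:
\begin{enumerate}
\item if $\log N\ge\I+\Lambda$, then $|\lambda_p(\mu_N)-\lambda_p(\mu)|\le Cb^3/\Lambda^2$;
\item if $\log N\le\I-\Lambda$, then $\lambda_p(\mu_N)\le Ce^{-c\Lambda^2/b^2}$.
\end{enumerate}
\end{theorem}

In the remaining statements $s>0$ is fixed, $n\to\infty$, and $\frac1n\log N\to R\in(0,\infty)$. For $b=\sqrt{sn}$, Theorem \ref{thm:1} confines the transition to a window of width $O(n^{3/4})$ in $\log N$. We do not claim that this width is optimal. Put
\[
\sigma=\sqrt{1+s},\qquad R_*=\tfrac12\log(1+s).
\]

\begin{theorem}\label{thm:2}
Let $\rho$ be uniform on the sphere of radius $\sqrt{sn}$, and let $R>R_*$.
\begin{enumerate}
\item In probability,
\[
h_{\mu_N}\to\frac1\sigma\sqrt{\frac2\pi},\qquad \lambda_2(\mu_N)\to\frac1{\sigma^2},\qquad \sup_{[0,1]}\Bigl|I_{\mu_N}-\frac{I_\gamma}\sigma\Bigr|\to0 .
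\]
Half-spaces attain $I_{\mu_N}$ up to $o(1)$ at every volume.
\item There is $c(s,R)>0$ such that $I_{\mu_N}\ge c(s,R)I_\gamma$ on $[0,1]$ with probability tending to one.
\item For every $\delta>0$ there is $\delta'>0$ such that, with probability tending to one, every set $E$ of Cheeger ratio at most $h_{\mu_N}+\delta'$ satisfies $\mu_N(E\triangle H)\le\delta$ for some half-space $H$ with $0\in\partial H$.
\end{enumerate}
\end{theorem}

Part (2) implies a logarithmic Sobolev inequality with a constant independent of $n$ \cite[Section 8.5]{BGL}. The general bound of \cite{CCN} is exponential in $n$ here. Note also that, by a union bound, all the centers are at mutual distance of order $\sqrt n$. Every two components therefore have exponentially small overlap, and the connectivity of $\mu_N$ is a collective effect.

To describe the other phase, define angles $\theta,\alpha_s,\theta_s\in(0,\frac\pi2)$ by
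\[
\sin\theta=e^{-R},\qquad s\sin^2\alpha_s=4\cos\alpha_s,\qquad\cos^2\theta_s=\cos\alpha_s .
\]
Let $g>0$ solve $g^2-g\sqrt s\cos\theta=1$, let $\Xi(\alpha)=\frac s4(1-\cos\alpha)-\log\sin\alpha$, and set
\[
\mathcal E(R)=\begin{cases}\frac s2-\frac{\sqrt s}2g\cos\theta-\log(g\sin\theta),&\theta\le\theta_s,\\[2pt]
\Xi(\max\{\theta,\alpha_s\})-R,&\theta>\theta_s.\end{cases}
\]
This is Shannon's lower bound for the reliability function of the Gaussian channel \cite{Shannon}. It is positive for $R<R_*$ and vanishes at $R_*$.

\begin{theorem}\label{thm:3}
Let $\rho$ be uniform on the sphere of radius $\sqrt{sn}$, and let $R<R_*$. Then $\frac1n\log\lambda_p(\mu_N)\to-\mathcal E(R)$ in probability for $p=1,2$. For the Cheeger constant, this rate is attained by a convex set of measure comparable to $1/N$.
\end{theorem}

For binary centers the limit is the two-component constant of \cite{Liehr}.

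\begin{corollary}\label{cor:cube}
Let $\rho$ be uniform on $\{\pm\sqrt s\}^n$, and let $R_\square=s-\E\log\cosh(s+\sqrt sZ_1)$. If $R<R_\square$, then $h_{\mu_N}$ is exponentially small in $n$ with probability tending to one. If $R>R_\square$, then $h_{\mu_N}$ and the Cheeger ratio of $\{x_1>0\}$ both tend to $\sqrt{2/\pi}\,e^{-s/2}$ in probability.
\end{corollary}

Finally, known inequalities show that no choice of centers and weights reaches the spectral gap of Theorem \ref{thm:2} at a rate below $R_*$.

\begin{proposition}\label{prop:opt}
Let $\nu$ be any mixture of at most $e^{nR}$ translates of $\gamma$, with $R\le R_*$, mean zero and $\int|x|^2d\nu=n\sigma^2$. Then $1/\lambda_2(\nu)\ge\sigma^2(1+(R_*-R)^2/s)$.
\end{proposition}

\subsection{Outline and proof approach}
For the sphere, $\mu_N/\mu$ is bounded neither above nor away from zero, so there is no direct comparison of densities. Instead we remove a small part of each component. Section \ref{sec:iso} shows that the Gaussian isoperimetry of the component controls the removed part. Section \ref{sec:cover} shows that the remaining parts cover $\mu$ pointwise on a set $G$, and that the lower bound survives on a wide neighborhood of $G$. This leaves room for a cutoff function of small slope. Theorem \ref{thm:1} and Corollary \ref{cor:cube} follow in Section \ref{sec:1}. Section \ref{sec:2} treats Theorem \ref{thm:2} and Proposition \ref{prop:opt}. In Section \ref{sec:3} we prove Theorem \ref{thm:3} by comparison with a random geometric graph.

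\section{Isoperimetric inequalities}\label{sec:iso}

\subsection{Preliminaries}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. The Gaussian isoperimetric inequality states that $P_{\gamma_a}(E)\ge I_\gamma(\gamma_a(E))$, where $I_\gamma=\varphi\circ\Phi^{-1}$. The function $I_\gamma$ is strictly concave and symmetric about $\frac12$. Moreover, $I_\gamma(v)/v$ is decreasing, and it is comparable to $\sqrt{\log(1/v)}$ on $(0,\frac12]$. As in \cite{Liehr}, we use that the perimeter for a mixture is the average of the perimeters for its components.

Every mixture $\nu$ of the $\gamma_a$ with bounded centers satisfies
\begin{equation}\label{eq:le1}
\lambda_p(\nu)\le1,\qquad p=1,2 .
\end{equation}
Indeed, the coordinate $x_1$ has variance at least $1$ and density at most $\varphi(0)$.

\begin{lemma}\label{lem:small}
Let $0<\eta\le\frac12$, $\varepsilon=\eta/I_\gamma(\eta)$ and $\gamma_a(B)\le\eta$. For every set $E$ of finite perimeter, every bounded Lipschitz function $f$ and $p=1,2$,
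\begin{align}
\gamma_a(E\cap B)&\le\varepsilon P_{\gamma_a}(E)+2\eta\,\gamma_a(E),\label{eq:smallset}\\
\int_B|f|^p\,d\gamma_a&\le\varepsilon\int|\nabla f|^p\,d\gamma_a+2\varepsilon\int|f|^p\,d\gamma_a .\label{eq:smallfun}
\end{align}
\end{lemma}
\begin{proof}
Let $u=\gamma_a(E)$. Then $\min\{u,\eta\}$ is at most $\varepsilon I_\gamma(u)$ if $u\le\frac12$, and at most $2\eta u$ otherwise. This proves \eqref{eq:smallset}. Apply it to the sets $\{|f|^p>t\}$ and use the coarea formula. Since $2\eta\le\varepsilon$ and $|\nabla f^2|\le|\nabla f|^2+f^2$, we obtain \eqref{eq:smallfun}.
\end{proof}

\subsection{Cutting off one component}
Put $\pi_j=\gamma_{a_j}/(N\mu_N)$, so that $\sum_j\pi_j=1$, and let
\[
\omega=\int(1-\pi_1)\,d\gamma_{a_1}=N\int\pi_1(1-\pi_1)\,d\mu_N .
\]

\begin{lemma}\label{lem:cell}
If $b\ge1$ and $|a_j|\le b$ for all $j$, then $\lambda_p(\mu_N)\le3(8b)^p\omega$ for $p=1,2$. If $\omega\le\frac1{16}$, there is a convex set with measure in $[\frac3{4N},\frac5{3N}]$ and Cheeger ratio at most $12b\omega$.
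\end{lemma}
\begin{proof}
By \eqref{eq:le1} we may assume $\omega\le\frac1{16}$. Since $\nabla\pi_1=\pi_1\sum_{j\ne1}\pi_j(a_1-a_j)$, we have $\int|\nabla\pi_1|^p\,d\mu_N\le(2b)^p\omega/N$. Markov's inequality gives
\[
\mu_N(\pi_1\ge\tfrac34)\ge\frac{1-4\omega}N\ge\frac3{4N}
\]
and
\[
\mu_N(\pi_1>\tfrac14)\le\int\Bigl(\frac43\pi_1+\frac{16}3\pi_1(1-\pi_1)\Bigr)d\mu_N\le\frac5{3N}\le\frac56 .
\]
So both $\{\pi_1\ge\frac34\}$ and $\{\pi_1\le\frac14\}$ have measure at least $\frac1{3N}$. Hence $\int|\pi_1-c|^p\,d\mu_N\ge4^{-p}/(3N)$ for all $c$, which proves the first claim. By the coarea formula, some set $\{\pi_1>t\}$ with $\frac14<t<\frac34$ has perimeter at most $4b\omega/N$. It is convex because $1/\pi_1$ is a convex function.
\end{proof}

\section{Uniform covering}\label{sec:cover}

Let $\rho_N=\frac1N\sum_i\delta_{a_i}$. We need the relative deviation inequalities of Vapnik and Chervonenkis in the following form.

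\begin{lemma}\label{lem:vc}
There is an absolute constant $C_0$ such that, with $\tau=C_0n\log N/N$ and with probability at least $1-2/N$, all half-spaces $H$ and all $\eta\in(0,1)$ satisfy
\[
\rho_N(H)\ge(1-\eta)\rho(H)-\tau/\eta,\qquad\rho(H)\ge(1-\eta)\rho_N(H)-\tau/\eta .
\]
\end{lemma}
\begin{proof}
Half-spaces cut at most $(2N+1)^{n+1}$ subsets out of $2N$ points. By \cite[Theorem 5.1]{BBL}, with the stated probability, $\rho(H)-\rho_N(H)\le\sqrt{\tau\rho(H)}$ and $\rho_N(H)-\rho(H)\le\sqrt{\tau\rho_N(H)}$ for all $H$. Now use $\sqrt{\tau u}\le\eta u+\tau/\eta$.
\end{proof}

Let $\rho$ be homogeneous of radius $b$, and put $k(a,x)=\gamma_a(x)/\mu(x)$ for $a\in\operatorname{supp}\rho$. Then $\int k(a,x)\,d\rho(a)=1$ and
\begin{equation}\label{eq:lip}
|\nabla_x\log k(a,x)|=\Bigl|a-\int a'k(a',x)\,d\rho(a')\Bigr|\le2b .
\end{equation}
By invariance, $\int\log k(a,\cdot)\,d\gamma_a=\I$ for every such $a$. Gaussian concentration therefore gives
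\begin{equation}\label{eq:conc}
\gamma_a\bigl(\pm(\log k(a,\cdot)-\I)\ge t\bigr)\le e^{-t^2/(8b^2)},\qquad t>0 .
\end{equation}
We also note that $\I\le\int D(\gamma_a\|\gamma)\,d\rho=b^2/2$.

For the rest of this section assume \eqref{eq:Lambda} and $\log N\ge\I+\Lambda$. Set
\[
\kappa=\frac{\Lambda^2}{128b^2},\qquad\eta=e^{-\kappa/4},\qquad r=\frac\kappa{8b},\qquad\varepsilon=\frac\eta{I_\gamma(\eta)} .
\]
Since $\Lambda\le b^2$, we have $\kappa\le\Lambda/128$ and
\begin{equation}\label{eq:delta}
\delta:=\sqrt\eta+\varepsilon+1/r\le C_1b^3/\Lambda^2
\end{equation}
with an absolute constant $C_1$. We take $C$ in \eqref{eq:Lambda} so large that $\delta\le1/100$.

Truncating the likelihood ratio $k$ is the usual device in soft covering \cite{HV}. The next proposition obtains from it bounds that hold at every point.

\begin{proposition}\label{prop:cover}
There is a deterministic Borel set $G$ with $\gamma_a(G^c)\le\eta^2$ for all $a\in\operatorname{supp}\rho$, whose open $r$-neighborhood $G_r$ has the following properties with probability at least $1-2/N$.
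\begin{enumerate}
\item[(A)] $\mu_N\ge(1-3\eta)\mu$ on $G_r$.
\item[(B)] There are sets $B_i$ with $\gamma_{a_i}(B_i)\le\eta$ and $\frac1N\sum_i\gamma_{a_i}\mathbf 1_{B_i^c}\le(1+3\eta)\mu\mathbf 1_G$.
\item[(C)] $\mu_N\le(1+3\eta+u_N)\mu$, where $u_N\ge0$ is a random function whose unconditional mean satisfies $\E u_N(x)\le\eta$ for all $x\in G_r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M_0=e^{\I+\Lambda/4}$ and $M=e^{\I+\Lambda/2}$, and define
\[
q(x)=\int k(a,x)\mathbf 1_{\{k(a,x)>M_0\}}\,d\rho(a),\qquad G=\{q\le\eta^2\}.
\]
By \eqref{eq:conc}, $\int q\,d\mu\le e^{-\kappa}=\eta^4$, so $\mu(G^c)\le\eta^2$. The set $G$ is invariant under the group. Hence $\gamma_a(G^c)=\mu(G^c)$ for all $a\in\operatorname{supp}\rho$.

Let $x\in G_r$, and pick $x_0\in G$ with $|x-x_0|<r$. By \eqref{eq:lip}, $k(a,x)\le e^{\kappa/4}k(a,x_0)$ for all $a$. Since $\kappa\le\Lambda$, the inequality $k(a,x)>M$ implies $k(a,x_0)>M_0$. Thus
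\begin{equation}\label{eq:excess}
\int k(a,x)\mathbf 1_{\{k(a,x)>M\}}\,d\rho(a)\le e^{\kappa/4}q(x_0)\le\eta .
\end{equation}
Put
\[
m(x)=\int\min\{k(a,x),M\}\,d\rho(a)=\int_0^M\rho\bigl(k(\cdot,x)>t\bigr)\,dt,
\]
and define $m_N$ in the same way from $\rho_N$. Then $m\le1$ everywhere, and $m\ge1-\eta$ on $G_r$ by \eqref{eq:excess}.

On $\{|a|=b\}$, each set $\{k(\cdot,x)>t\}$ is the trace of a half-space. Moreover, by \eqref{eq:Lambda},
\[
M\tau\le C_0n(\I+\Lambda)e^{-\Lambda/2}\le2C_0nb^2e^{-\Lambda/2}\le\eta^2 .
\]
Integrating Lemma \ref{lem:vc} over $t\in(0,M)$ therefore gives $m_N\ge(1-\eta)m-\eta$ and $m\ge(1-\eta)m_N-\eta$ at all points simultaneously. Consequently $m_N\ge1-3\eta$ on $G_r$, and $m_N\le1+3\eta$ everywhere.

Now $\mu_N=(m_N+u_N)\mu$ with $u_N(x)=\int(k(a,x)-M)_+\,d\rho_N(a)$. This proves (A) and, together with \eqref{eq:excess}, also (C). For (B), take $B_i=G^c\cup\{k(a_i,\cdot)>M\}$. Then $\gamma_{a_i}(B_i)\le\eta^2+\eta^4\le\eta$, and the sum in (B) is at most $m_N\mu\mathbf 1_G$.
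\end{proof}

We shall use the cutoff $\chi=(1-\operatorname{dist}(\cdot,G)/r)_+$. For Lipschitz $f$ and $p=1,2$ it satisfies, almost everywhere,
\begin{equation}\label{eq:cut}
|\nabla(\chi f)|^p\le\mathbf 1_{G_r}\Bigl(\bigl(1+\tfrac1r\bigr)|\nabla f|^p+\tfrac2r|f|^p\Bigr).
\end{equation}

\section{Proof of Theorem \ref{thm:1} and Corollary \ref{cor:cube}}\label{sec:1}

\begin{proof}[Proof of Theorem \ref{thm:1}(1)]
We work on the event of Proposition \ref{prop:cover}. All implied constants are absolute.

\emph{Lower bound.} Let $f$ be bounded, Lipschitz and nonconstant. Subtract a constant from $f$ as follows. For $p=2$, arrange that $\int\chi f\,d\mu=0$. For $p=1$, arrange that $0$ is a median of $f$ under $\mu$ conditioned on $G_r$. In both cases $c=0$ minimizes $\int|\chi f-c|^p\,d\mu$. Write
\[
X=\int|f|^p\,d\mu_N,\qquad Y=\int|\nabla f|^p\,d\mu_N .
\]
By \eqref{eq:cut} and (A),
\[
\lambda_p(\mu)\int_G|f|^p\,d\mu\le\int|\nabla(\chi f)|^p\,d\mu\le\frac{(1+1/r)Y+2X/r}{1-3\eta}.
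\]
By (B), and \eqref{eq:smallfun} applied to each pair $\gamma_{a_i},B_i$,
\[
X\le(1+3\eta)\int_G|f|^p\,d\mu+\varepsilon Y+2\varepsilon X .
\]
Since $\lambda_p(\mu)\le1$, these two inequalities give $(\lambda_p(\mu)-O(\delta))X\le(1+O(\delta))Y$. As $X\ge\min_c\int|f-c|^p\,d\mu_N$, we conclude that $\lambda_p(\mu_N)\ge\lambda_p(\mu)-O(\delta)$.

\emph{Upper bound.} Fix a deterministic bounded Lipschitz function $f$ with
\[
\int|f|^p\,d\mu=\min_c\int|f-c|^p\,d\mu=1,\qquad\int|\nabla f|^p\,d\mu\le\lambda_p(\mu)+\delta\le2 .
\]
By \eqref{eq:cut}, $\int|\nabla(\chi f)|^p\,d\mu\le\lambda_p(\mu)+O(\delta)$. By (C) and Markov's inequality, outside a further event of probability at most $\sqrt\eta$,
\[
\int|\nabla(\chi f)|^p\,d\mu_N\le(1+3\eta+\sqrt\eta)\int|\nabla(\chi f)|^p\,d\mu\le\lambda_p(\mu)+O(\delta).
\]
Next apply \eqref{eq:smallfun} to $f-c$ with $B=G^c$, and integrate in $a$. This gives $\int_G|f-c|^p\,d\mu\ge1-4\varepsilon$ for every $c$. By (A),
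\[
\int|\chi f-c|^p\,d\mu_N\ge(1-3\eta)(1-4\varepsilon).
\]
Thus $\lambda_p(\mu_N)\le\lambda_p(\mu)+O(\delta)$. The total failure probability is at most $2/N+2\sqrt\eta$, and \eqref{eq:delta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(2)]
We have $1-\pi_1\le\min\{1,\sum_{j\ne1}\gamma_{a_j}/\gamma_{a_1}\}$. Average over $a_2,\dots,a_N$ and use Jensen's inequality and \eqref{eq:conc} to get
\[
\E\omega\le\E\int\min\Bigl\{1,\frac N{k(a_1,\cdot)}\Bigr\}d\gamma_{a_1}\le e^{-\Lambda^2/(32b^2)}+e^{-\Lambda/2}\le2e^{-\Lambda^2/(32b^2)} .
\]
The claim follows from Markov's inequality and Lemma \ref{lem:cell}. The factor $b^p$ is absorbed because $\Lambda^2/b^2\ge C^2b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
Here $\I=nR_\square$, so Theorem \ref{thm:1} applies with $\Lambda=n\min\{s,|R-R_\square|/2\}$. The half-space $\{x_1>0\}$ has perimeter $\varphi(\sqrt s)$ for both $\mu$ and $\mu_N$. Its measure is $\frac12$ for $\mu$, and tends to $\frac12$ for $\mu_N$. It remains to show that $h_\mu\ge\sqrt{2/\pi}\,e^{-s/2}$.

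We use a one-dimensional flow argument, as in \cite{MS}. Let $A$ be uniform on $\{\pm\sqrt s\}$, and let $T_t$ be the increasing map sending the law of $Z_1$ to that of $tA+Z_1$. Differentiating the distribution function gives $\partial_tT_t=\sqrt s\tanh(t\sqrt s\,T_t)$. Hence $\partial_t\log T_t'\le ts$ and $T_1'\le e^{s/2}$. Applying $T_1$ in each coordinate shows that $\mu$ is an $e^{s/2}$-Lipschitz image of $\gamma$. Since $h_\gamma=\sqrt{2/\pi}$, we are done.
\end{proof}

\section{Proof of Theorem \ref{thm:2} and Proposition \ref{prop:opt}}\label{sec:2}

From now on $\rho$ is uniform on the sphere of radius $b=\sqrt{sn}$, and constants may depend on $s$ and $R$. In this section $R>R_*$. Gaussians maximize entropy at given variance, so $\I\le nR_*$. We can thus take $\Lambda=n\min\{s,(R-R_*)/2\}$. Then $\eta\le e^{-cn}$, and $\varepsilon$ and $1/r$ are $O(n^{-1/2})$. We work on the events of Lemma \ref{lem:vc}, Proposition \ref{prop:cover} and Theorem \ref{thm:1}, whose probabilities tend to one.

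The sphere has Ricci curvature $(n-2)/b^2$. By \cite{BL}, its functions with values in $[0,1]$ satisfy Bobkov's inequality
\[
I_\gamma\Bigl(\int f\,d\rho\Bigr)\le\int\sqrt{I_\gamma(f)^2+\tfrac{b^2}{n-2}|\nabla f|^2}\,d\rho .
\]
Tensorize this with Bobkov's inequality for $\gamma$, and apply the result to functions of $a+z$. We obtain
\begin{equation}\label{eq:pop}
I_\mu\ge I_\gamma/\sigma_n,\qquad\sigma_n^2=1+\frac{sn}{n-2}\to\sigma^2 .
\end{equation}
Tensorizing Poincar\'e inequalities in the same way gives $\lambda_2(\mu)\ge1/\sigma_n^2$. Testing with $x_1$ gives $\lambda_2(\mu)\le1/\sigma^2$.

\begin{lemma}\label{lem:sets}
Let $v=\mu_N(E)$ and $P=P_{\mu_N}(E)<\infty$. There is a set $F$ with $E\cap G\subset F\subset E$ such that
\[
P_\mu(F)\le(1+4\eta)(P+v/r),\qquad(1-5\eta)v-\varepsilon P\le\mu(F)\le(1+4\eta)v .
\]
\end{lemma}
\begin{proof}
By (A), the $\mu$-weighted total variation of $\chi\mathbf 1_E$ is at most $(1+4\eta)(P+v/r)$. The coarea formula yields $t\in(0,1)$ such that $F=E\cap\{\chi>t\}$ satisfies the perimeter bound. The upper bound on $\mu(F)$ is again (A). By (B) and \eqref{eq:smallset}, $v\le(1+3\eta)\mu(E\cap G)+\varepsilon P+2\eta v$. This gives the lower bound.
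\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(1)]
By Lemma \ref{lem:vc}, the distribution function of $a\cdot u$ under $\rho_N$ converges uniformly to that of $\mathcal N(0,s)$, uniformly in the unit vector $u$. Convolving with $\varphi$, the distribution function and the density of $x\cdot u$ under $\mu_N$ converge uniformly to those of $\mathcal N(0,\sigma^2)$. So every half-space of measure $v$ has perimeter $I_\gamma(v)/\sigma+o(1)$, uniformly.

Conversely, if $P\le1$ in Lemma \ref{lem:sets}, then $\mu(F)=v+o(1)$, and \eqref{eq:pop} gives $P\ge I_\gamma(v)/\sigma-o(1)$. This proves the statements about $I_{\mu_N}$, and the upper bound on $h_{\mu_N}$. The lower bound on $h_{\mu_N}$ and the limit of $\lambda_2(\mu_N)$ follow from Theorem \ref{thm:1} and the above bounds for $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(2)]
Let $0<v\le\frac12$, with $E$, $P$ and $F$ as in Lemma \ref{lem:sets}.

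\emph{Case 1: $v<N^{-2}$.} Each $\gamma_{a_i}(E)$ is at most $Nv\le\sqrt v$. Averaging the Gaussian isoperimetric inequality gives $P\ge\sqrt v\,I_\gamma(\sqrt v)\ge cI_\gamma(v)$.

\emph{Case 2: $v\ge N^{-2}$ and $\varepsilon P\ge v/2$.} Then $P\ge c\sqrt n\,v$, while $I_\gamma(v)\le Cv\sqrt{\log N}\le C'\sqrt n\,v$.

\emph{Case 3: $\varepsilon P<v/2$.} Then $v/3\le\mu(F)\le3/5$, so $P_\mu(F)\ge I_\gamma(v)/(3\sigma_n)$ by \eqref{eq:pop}. Since $v/r=o(I_\gamma(v))$ uniformly in $v$, we again get $P\ge cI_\gamma(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(3)]
It suffices to consider a sequence of realizations in the above events and of sets $E$ with $0<v\le\frac12$ and $P\le(h_{\mu_N}+o(1))v$. By Lemma \ref{lem:sets}, $\mu(F)=(1+o(1))v$ and
\[
P_\mu(F)\le\bigl(\sqrt{2/\pi}/\sigma+o(1)\bigr)\mu(F).
\]
The function $I_\gamma(t)/t$ is strictly decreasing and equals $\sqrt{2/\pi}$ at $\frac12$. So \eqref{eq:pop} forces $\mu(F)\to\frac12$, and hence $P_\mu(F)\le\varphi(0)/\sigma+o(1)$. We have $\mu_N(E\setminus F)\le\eta^2$, and (A) shows that $\mu_N-\mu$ tends to zero in total variation. It is therefore enough to approximate $F$ by half-spaces with respect to $\mu$.

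Let $T$ be the increasing map sending $\mathcal N(0,1)$ to the law of $|a+Z|$, where $|a|=b$. Since $z\mapsto|a+z|$ is $1$-Lipschitz, Gaussian isoperimetry shows that $T$ is $1$-Lipschitz. Also $T(0)=\sigma\sqrt n+O(1)$. By rotational invariance, the map
\[
\Psi(y,w)=T(y)\,w/|w|,\qquad(y,w)\in\R\times\R^n,
\]
sends the standard Gaussian measure $\bar\gamma$ of $\R^{n+1}$ to $\mu$.

Choose a $2n^{-1/4}$-Lipschitz function $\zeta:\R^{n+1}\to[0,1]$ that equals $1$ outside a set of $\bar\gamma$-measure $o(1)$ and vanishes unless $y\le2n^{1/4}$ and $|w|\ge\sqrt n-2n^{1/4}$. On its support, $T(y)/|w|\le\sigma+o(1)$. The $y$-derivative of $\Psi$ is radial and its $w$-derivatives are tangential. Thus, for smooth $f$, on this support
\[
|\nabla_w(f\circ\Psi)|^2+\sigma^2|\partial_y(f\circ\Psi)|^2\le(\sigma+o(1))^2\,|\nabla f|^2\circ\Psi .
\]
Let $f$ approximate $\mathbf 1_F$, and apply lower semicontinuity and the coarea formula to $\zeta\cdot(f\circ\Psi)$, with the norm on the left. We find a set $F'=\Psi^{-1}(F)\cap\{\zeta>t\}$, $0<t<1$, whose outer unit normal $\mathbf n$ satisfies
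\[
\int_{\partial^*F'}\sqrt{1+s\,\mathbf n_y^2}\;\bar\gamma\,d\mathcal H^n\le\varphi(0)+o(1).
\]
Since $\bar\gamma(F')\to\frac12$, we also have $P_{\bar\gamma}(F')\ge\varphi(0)-o(1)$. Hence $P_{\bar\gamma}(F')\to\varphi(0)$ and $\int_{\partial^*F'}\mathbf n_y^2\,\bar\gamma\,d\mathcal H^n\to0$.

The Gaussian isoperimetric inequality is stable uniformly in the dimension \cite{MN,BBJ}: a set of measure tending to $\frac12$ and perimeter tending to $\varphi(0)$ differs from a half-space $H'$ through the origin by a set of measure $o(1)$. Furthermore,
\[
\int_{F'}y\,d\bar\gamma=-\int_{\partial^*F'}\mathbf n_y\,\bar\gamma\,d\mathcal H^n\to0 .
\]
So $\int_{H'}y\,d\bar\gamma\to0$, and the $y$-component of the normal of $H'$ tends to zero. We may therefore take $H'=\{w\cdot u>0\}$ for some unit vector $u$. This set is $\Psi^{-1}(\{x\cdot u>0\})$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
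Let $\tilde\nu$ be the image of $\nu$ under $x\mapsto x/\sigma$. The entropy of $\nu$ exceeds that of $\gamma$ by at most $nR$, so $D(\tilde\nu\|\gamma)\ge n(R_*-R)$. The Fisher information of $\nu$ is at most $n$ by convexity. Hence the Fisher information $J$ of $\tilde\nu$ relative to $\gamma$ is at most $sn$. By \cite{CFP} and \cite{LNP}, a centered measure with second moment $n$ satisfies $W_2(\tilde\nu,\gamma)^2\le n(1/\lambda_2(\tilde\nu)-1)$. Now use $\lambda_2(\tilde\nu)=\sigma^2\lambda_2(\nu)$ and the inequality $D(\tilde\nu\|\gamma)\le W_2(\tilde\nu,\gamma)\sqrt J$ of \cite{OV}.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

Let $R<R_*$. For fixed $\alpha\in(0,\frac\pi2)$, a spherical cap of angle $\alpha$ has normalized measure $A(\alpha)=(\sin\alpha)^ne^{o(n)}$. In particular, $NA(\theta)=e^{o(n)}$.

\begin{proof}[Proof of the upper bound]
By Lemma \ref{lem:cell}, it suffices to show that $\omega\le e^{-n\mathcal E(R)+o(n)}$ with probability tending to one.

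Suppose first that $\theta\le\theta_s$. By exchangeability,
\[
\E\omega=\E\int\Bigl(1-\sum_j\pi_j^2\Bigr)d\mu_N\le2\,\E\int\bigl(1-\max_j\pi_j\bigr)\,d\mu_N .
\]
The last expectation is the mean error probability of a random spherical code under maximum likelihood decoding. The condition $\theta\le\theta_s$ says that $R$ is at least the critical rate. In this range Shannon's random coding theorem \cite{Shannon} bounds the mean error by $e^{-n\mathcal E(R)+o(n)}$. Markov's inequality gives the claim.

Now suppose that $\theta>\theta_s$, and let $\alpha_j$ be the angle between $a_1$ and $a_j$. Then
\[
\omega\le\sum_{j\ne1}\int\frac{\gamma_{a_1}\gamma_{a_j}}{\gamma_{a_1}+\gamma_{a_j}}\,dx\le\sum_{j\ne1}\int\sqrt{\gamma_{a_1}\gamma_{a_j}}\,dx=\sum_{j\ne1}e^{-\frac{sn}4(1-\cos\alpha_j)} .
\]
Fix $\theta'<\theta$. With probability tending to one, all $\alpha_j$ exceed $\theta'$. Each $\alpha_j$ has density proportional to $\sin^{n-2}\alpha$, so the terms with $\alpha_j>\theta'$ have total mean at most $\exp(n(R-\min_{[\theta',\pi)}\Xi)+o(n))$. The function $\Xi$ decreases on $(0,\alpha_s]$ and increases on $[\alpha_s,\pi)$. Use Markov's inequality and let $\theta'\uparrow\theta$.
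\end{proof}

For the lower bound we decompose along the components, in the manner of \cite{MR}. The overlaps are taken on a thin shell where they can be counted without repetition, up to a factor $e^{o(n)}$.

\begin{proof}[Proof of the lower bound]
Fix parameters with $\theta<\alpha<\frac\pi2$, $\frac\alpha2<\psi\le\theta$ and $t>0$. Join $i$ and $j$ by an edge if the angle between $a_i$ and $a_j$ is at most $\alpha$. By Lemma \ref{lem:vc}, all degrees are $(1+o(1))d$, where $d=NA(\alpha)$ is exponentially large.

Liu, Mohanty, Schramm and Yang \cite{LMSY} proved that, with probability tending to one, the second eigenvalue of the normalized adjacency matrix of this graph is at most $(1+o(1))\max\{\cos\alpha,\log^4N/\sqrt d\}$. This is $\cos\alpha+o(1)$ here. Hence there is $c_\alpha>0$ such that, for all $z\in\R^N$ and $p=1,2$,
\begin{equation}\label{eq:graph}
\sum_{i\sim j}|z_i-z_j|^p\ge c_\alpha d\,\min_c\sum_i|z_i-c|^p ,
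\end{equation}
where the first sum is over edges. The case $p=1$ follows from the case $p=2$, applied to the indicators of the level sets of $z$.

Define
\[
Q_i=\{x:t\sqrt n\le|x|\le t\sqrt n+1,\ \angle(x,a_i)\le\psi\}.
\]
By Lemma \ref{lem:vc} and $\psi\le\theta$, each point lies in at most $L=2NA(\theta)+4N\tau=e^{o(n)}$ of these sets. On $Q_i$ we have
\[
\gamma_{a_i}\ge\beta:=(2\pi)^{-n/2}\exp\Bigl(-\frac n2\bigl(t^2+s-2t\sqrt s\cos\psi\bigr)-O(\sqrt n)\Bigr).
\]
For $i\sim j$, project the unit sphere onto the plane of $a_i$ and $a_j$. The uniform measure has image density proportional to $(1-|z|^2)^{(n-4)/2}$. The intersection of the two caps corresponds to a wedge of opening at least $\frac\pi2$ around the bisector, with apex at distance at most $\cos\psi/\cos\frac\alpha2<1$ from the origin. Therefore $Q_i\cap Q_j$ has Lebesgue measure at least
\[
V:=\Bigl(2\pi e\,t^2\Bigl(1-\frac{\cos^2\psi}{\cos^2(\alpha/2)}\Bigr)\Bigr)^{n/2}e^{o(n)} .
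\]

Let $f$ be bounded and Lipschitz, and put $z_i=\int f\,d\gamma_{a_i}$. The Gaussian Poincar\'e inequalities give $\int|f-z_i|^p\,d\gamma_{a_i}\le2\int|\nabla f|^p\,d\gamma_{a_i}$. Hence
\begin{align*}
\beta V\sum_{i\sim j}|z_i-z_j|^p&\le2\beta\sum_{i\sim j}\int_{Q_i\cap Q_j}\bigl(|f-z_i|^p+|f-z_j|^p\bigr)\,dx\\
&\le2L\sum_i\int|f-z_i|^p\,d\gamma_{a_i}\le4LN\int|\nabla f|^p\,d\mu_N .
\end{align*}
On the other hand,
\[
\min_c\int|f-c|^p\,d\mu_N\le4\int|\nabla f|^p\,d\mu_N+\frac2N\min_c\sum_i|z_i-c|^p .
\]
Combining these with \eqref{eq:graph}, we get $1/\lambda_p(\mu_N)\le4+8L/(c_\alpha\beta Vd)$. That is, $\frac1n\log\lambda_p(\mu_N)\ge\min\{0,K\}-o(1)$ with
\[
K=R+\log\sin\alpha+\frac{1-t^2-s}2+t\sqrt s\cos\psi+\frac12\log\Bigl(t^2-\frac{t^2\cos^2\psi}{\cos^2(\alpha/2)}\Bigr).
\]
By continuity we may also allow $\alpha=\theta$. It remains to choose the parameters so that $K=-\mathcal E(R)$.

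\emph{Case 1: $\theta\le\theta_s$.} Take $\psi=\theta$, $\cos\alpha=\cos^2\theta$ and $t=g$. Then $\frac\alpha2<\theta<\alpha$ and
\[
1-\frac{\cos^2\theta}{\cos^2(\alpha/2)}=\frac{\sin^4\theta}{\sin^2\alpha}.
\]
Using $R=-\log\sin\theta$ and the equation for $g$, we find $K=-\frac s2+\frac{\sqrt s}2g\cos\theta+\log(g\sin\theta)=-\mathcal E(R)$.

\emph{Case 2: $\theta>\theta_s$.} Take $\alpha=\max\{\theta,\alpha_s\}$, and define $t$ and $\psi$ by
\[
t^2=1+s\cos^2\tfrac\alpha2,\qquad t\cos\psi=\sqrt s\cos^2\tfrac\alpha2 .
\]
Then $\psi>\frac\alpha2$, and
\[
\cos^2\psi-\cos\alpha=\frac{s\sin^2\alpha-4\cos\alpha}{4t^2}\ge0 .
\]
Also $\cos\alpha\ge\cos^2\theta$, both when $\alpha=\theta$ and when $\alpha=\alpha_s$. Thus $\psi\le\theta$, as required. The argument of the last logarithm in $K$ equals $1$, and we obtain
\[
K=R+\log\sin\alpha-\tfrac s4(1-\cos\alpha)=-\mathcal E(R).\qedhere
\]
\end{proof}

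\end{document}
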